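\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pp}{\widetilde P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\DD}{\mathbb D}
\DeclareMathOperator{\dv}{div}

\title[Navier--Stokes--Fourier equations with the virial pressure law]
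{A Direct Construction of Weak Solutions for the Navier--Stokes--Fourier
Equations with the Truncated Virial Pressure Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bresch, Jabin and Wang on global weak
solutions of the periodic compressible Navier--Stokes--Fourier system with a
truncated virial pressure, which need not be monotone in the density. The
solution is obtained by a single passage to the limit in a Galerkin scheme with
artificial viscosity. The quantitative compactness theory of Bresch and Jabin is
not needed: the classical defect of $\rho\log\rho$ satisfies a linear transport
inequality with a square integrable coefficient, and one renormalization shows
that it vanishes. The solutions that we construct also conserve the total energy.
\end{abstract}

\maketitle

\noindent{\bf AMS Classification numbers:} 35Q30, 76N10, 35D30

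\section{Introduction and main result}

The large data theory of viscous, compressible and heat conducting fluids rests
mostly on thermodynamic stability, and in particular on the monotonicity of the
pressure in the density. Virial equations of state lack this property. Bresch,
Jabin and Wang \cite{BJW} nevertheless obtained global weak solutions for them.
They solve the mechanical and the thermal equations separately and join the two by
a fixed point argument on weak solutions. For the mechanical part they invoke their
existence theorem for heterogeneous pressures \cite{BJW0}, which in turn builds on
the quantitative regularity estimates of Bresch and Jabin \cite{BJ}. Our purpose is
to prove the result directly, with the classical tools of the Lions--Feireisl theory.

On the torus $\TT^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, consider the pressure
\begin{equation}\label{virial}
P(\rho,\vt)=\rho^\gamma+\pp(\rho,\vt),\qquad
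\pp=\sum_{n=0}^N b_n(\vt)\rho^n,\qquad b_n(\vt)=\vt B_n(\vt),
\end{equation}
with $\gamma>\max(4,2N,d)$ and $B_1$ constant. Adding zero coefficients if
necessary, we take $N\ge2$. Up to additive constants, which play no role, the
internal energy $e$ and the entropy $s$ of \cite{BJW} are given by
\[
\rho e=\frac{\rho^\gamma}{\gamma-1}+g,\qquad
g=-\sum_{n\ne1}\vt^2B_n'(\vt)\frac{\rho^n}{n-1},\qquad
\rho s=-B_1\rho\log\rho-\sum_{n\neq1}b_n'(\vt)\frac{\rho^n}{n-1}.
\]
These formulas also define $\rho e$ and $\rho s$ in the vacuum. In its entropy
formulation, the Navier--Stokes--Fourier system consists of
\begin{align}
&\partial_t\rho+\dv(\rho u)=0,\label{mass}\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv\cS+\nabla P=0,\label{mom}\\
&\partial_t(\rho s)+\dv(\rho su)-\dv\Big(\frac{\kappa(\vt)\nabla\vt}{\vt}\Big)
\ge\frac1\vt\Big(\cS:\nabla u+\frac{\kappa(\vt)|\nabla\vt|^2}{\vt}\Big),\label{ent}
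\end{align}
and the balance of total energy. Here $\cS=2\mu\,\DD u+\lambda\dv u\,\mathrm{Id}$,
where $\DD u$ is the symmetric part of $\nabla u$, and the constant viscosities
satisfy $\mu>0$ and $\lambda+2\mu/d>0$.

\medskip
\noindent{\bf Hypothesis on the conductivity.} For some $\alpha\ge4$, the function
$\kappa\in C^1(0,\infty)$ satisfies
\[
C^{-1}(1+\vt^\alpha)\le\kappa(\vt)\le C(1+\vt^\alpha).
\]

\noindent{\bf Hypotheses on the pressure.} The $B_n$ belong to $C^2(0,\infty)$, and
there are $\beta\in[2,\alpha/2]$ and $\omega\in(0,1/2]$ with the following properties.
\begin{itemize}
\item[(A1)] The radiative part satisfies $b_0''>0$, and both $B_0$ and $\vt B_0'$
lie between $C^{-1}\vt^{\beta-1}$ and $C\vt^{\beta-1}$.
\item[(A2)] $B_1$ is any real constant, and $(\vt^2B_n')'=\vt b_n''\le0$ for $n\ge2$.
\item[(A3)] For $n\ge2$ and $\vt\ge1$,
\[
\vt|B_n|+\vt^2|B_n'|\le C\vt^{q_n},\qquad
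q_n=\min\Big\{\beta\Big(1-\frac n\gamma\Big),\ \alpha\Big(\frac12-\frac n\gamma\Big)\Big\}.
\]
\item[(A4)] For $n\ge2$, $B_n$ has a finite limit $B_n(0)$ at zero, and
$|B_n-B_n(0)|+\vt|B_n'|\le C\vt^\omega$ for $\vt\le1$.
\end{itemize}
An example is $P=\rho^\gamma+\vt^4+\rho\vt-\rho^2\vt^2$, with $\beta=4$, $\alpha=8$
and $\gamma>\max(8,d)$. At any given $\rho>0$ it has $\partial_\rho P<0$ once $\vt$
is large.

\begin{theorem}\label{main}
Let $\rho_0\ge0$, $\vt_0\ge0$ and $m_0$ satisfy $m_0=0$ on $\{\rho_0=0\}$ and
\[
M=\int_{\TT^d}\rho_0\,dx>0,\qquad
\cE_0=\int_{\TT^d}\Big(\frac{|m_0|^2}{2\rho_0}+\rho_0e(\rho_0,\vt_0)\Big)dx<\infty .
\]
Exclude the trivial state in which $\rho_0$ and $m_0$ are constant and
$\vt_0\equiv0$. Under the above hypotheses, there exist $\rho\ge0$, $u$ and $\vt>0$
that satisfy \eqref{mass}--\eqref{ent} in the sense of distributions on
$(0,\infty)\times\TT^d$, with
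\begin{equation}\label{energy}
\int_{\TT^d}\Big(\frac12\rho|u|^2+\rho e(\rho,\vt)\Big)(t)\,dx=\cE_0
\qquad\text{for a.e. }t>0.
\end{equation}
For every $T>0$,
\begin{gather*}
u\in L^2(0,T;H^1),\qquad \rho|u|^2\in L^\infty(0,T;L^1),\qquad
\rho u\in C([0,T];L^{2\gamma/(\gamma+1)}\text{ weak}),\\
\rho\in C([0,T];L^\gamma\text{ weak})\cap L^{\gamma+1}((0,T)\times\TT^d),\qquad
\vt^{\alpha/2},\ \log\vt\in L^2(0,T;H^1).
\end{gather*}
The initial conditions hold in the weak sense:
\[
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=m_0,\qquad
\rho s|_{t=0^+}\ge\rho_0s(\rho_0,\vt_0).
\]
\end{theorem}

These conclusions contain those of \cite[Theorem~1.3]{BJW}, where \eqref{energy} is
an inequality, $\rho\in L^{\gamma+a}$ for $a<1/d$, and the exponent for the
momentum is $2\gamma/(\gamma+2)$. The Sobolev embedding gives
$\vt\in L^\alpha(0,T;L^{\alpha/(1-2/d)})$. For $d=2$ the last exponent stands for
any finite number, as it does in the proof in \cite{BJW}.

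\begin{remark}
Our $\beta$ is the exponent $\gamma_\vt$ of \cite{BJW}. The assumptions (1)--(7)
listed in the introduction of that paper correspond to ours as follows.

Assumptions (1)--(4) give (A1) and (A2). Here (1) is the convexity of the radiative
coefficient, as spelled out in \cite[\S\S3.2--3.3]{BJW}. Assumptions (5) and (6)
give (A3). We impose such bounds only for $n\ge2$, because for $n=0$ they
contradict the lower bound in (2) as printed. Near $\vt=0$, assumption (5), with its
small loss in the exponent, gives (A4) with $B_n(0)=0$, since $\beta(1-n/\gamma)>1$.
If (5) and (6) are meant for large $\vt$ only, (A4) still covers all coefficients
that are $C^1$ up to $\vt=0$. We do not use (7), the concavity of $s$ in
$(1/\rho,e)$, which would force $\partial_\rho P\ge0$.

Finally, \cite[\S3.2]{BJW} requires $\vt_0>0$, which rules out the trivial state.
For that state the energy inequality forces $\vt\equiv0$, so it has to be excluded.
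\end{remark}

The main idea is that the failure of monotonicity can be measured by the
temperature alone. As a result the defect $\Gamma=\overline{\rho\log\rho}-\rho\log\rho$
of a sequence of approximate densities satisfies
\[
\partial_t\Gamma+\dv(\Gamma u)\le C(1+\vt^\beta)\,\Gamma,\qquad \Gamma|_{t=0}=0 .
\]
The coefficient is unbounded, so Gronwall's lemma cannot be applied to the integral
of $\Gamma$. It is however integrable against the mass, and the equation for
$\rho\Gamma/(\Gamma+\delta\rho)$ then gives $\Gamma=0$ as $\delta\to0$. This
argument concerns the limit functions only. It is therefore compatible with the
usual artificial viscosity, and the system does not have to be split.

\section{Previous results and the ideas taken from them}

\noindent 1) {\it Thermodynamically stable laws.} The proof of compactness through
the effective viscous flux and the defect of $\rho\log\rho$ is due to {\sc P.-L.~Lions}
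\cite{Li}. We use it in the form given by {\sc Feireisl, Novotn\'y} and
{\sc Petzeltov\'a} \cite{FNP}, together with their Galerkin scheme with artificial
viscosity. For heat conducting fluids the theory was developed in \cite{F04,FN}.
From {\sc Feireisl} and {\sc Novotn\'y} \cite{FN} we take the entropy formulation,
the small heat source and sink that confine the approximate temperature, and the
use of the radiative term to make the temperature compact. A minimum principle for
the temperature in such schemes is studied in \cite{F23}, under different
constitutive assumptions.

\medskip
\noindent 2) {\it Non-monotone laws.} {\sc Feireisl} \cite{F02} treated barotropic
pressures that are monotone outside a fixed bounded set of densities. The defect
then obeys a Gronwall inequality with a constant coefficient. For \eqref{virial} the
unstable range of densities grows with $\vt$. General non-monotone laws were
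reached by {\sc Bresch} and {\sc Jabin} \cite{BJ}, through weighted estimates on
$\rho(t,x)-\rho(t,y)$, and then in \cite{BJW0,BJW}. We know of no earlier proof of
Theorem~\ref{main} besides that of \cite{BJW}.

\medskip
\noindent 3) {\it Transport inequalities with unbounded coefficients.} The work
closest to our treatment of the density is that of {\sc Chaudhuri, Mucha} and
{\sc Pokorn\'y} \cite{CMP}. For a simplified barotropic model with mollified velocity,
they derive a defect inequality whose unbounded coefficient is the effective viscous
flux, and they conclude with a transported weight of Bresch--Jabin type.
{\sc Colombo, Crippa} and {\sc Spirito} \cite{CCS} had proved uniqueness for
continuity equations with integrable damping by a logarithmic estimate. Our
Lemma~\ref{vanish} is a variant of these results. Its proof uses a homogeneous
function of two transported quantities, a device familiar from two-fluid models
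\cite{VWY}.

What we add is the reduction of the virial law to that lemma, the redistribution
of heat in the scheme \eqref{a3}, and the argument for the positivity of the
temperature in Section~\ref{third}.

\section{The pressure law and some classical tools}

Fix $T>0$ and set $Q=(0,T)\times\TT^d$. We write $\int$ and $\iint$ for integrals
over $\TT^d$ and $Q$, and $\|\cdot\|_q$ for the norm of $L^q(\TT^d)$. Inequalities
containing $\eta$ hold for every $\eta\in(0,1)$. We put
\[
\cL f=\partial_tf+\dv(fu),\qquad \nu=2\mu+\lambda>0,\qquad \frac1r=\frac12-\frac1\gamma .
\]
Since $\gamma>d$, the space $H^1$ embeds compactly in $L^r$, and also in $L^{\tilde r}$
for some $\tilde r>r$. For regular functions the chain rule reads
\begin{equation}\label{chain}
\cL G(f_1,f_2)=\sum_i\partial_iG\,\cL f_i+\Big(G-\sum_if_i\,\partial_iG\Big)\dv u .
\end{equation}

\subsection{Consequences of the hypotheses}
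We remove from the entropy its value at zero temperature, writing
$\rho s=\sigma-\Pi(\rho)$ with
\[
\sigma=\sum_{n\ne1}\frac{B_n(0)-b_n'(\vt)}{n-1}\rho^n,\qquad
\Pi=B_1\rho\log\rho+\sum_{n\ge2}\frac{B_n(0)}{n-1}\rho^n .
\]
Note that $B_0(0)=0$. We also set
\[
p=\rho\Pi'-\Pi=\sum_{n\ge1}B_n(0)\rho^n,\qquad
\chi=\sum_{n\ge2}\frac{n}{n-1}\big(B_n(0)-B_n(\vt)\big)\rho^{n-1}.
\]
Comparing the coefficients of each power of $\rho$ gives the Gibbs relations
\begin{equation}\label{gibbs}
d\sigma=\frac{dg}\vt+\chi\,d\rho,\qquad
\sigma-\frac g\vt-\rho\chi=\frac{\pp}\vt-p .
\end{equation}
The coefficients of $g$ and $\sigma$, as polynomials in $\rho$, vanish at $\vt=0$.
They are nondecreasing in $\vt$ by (A1) and (A2), and $\partial_\vt g\ge\vt b_0''>0$.

The bounds (A3) and (A4) also hold for $n=0,1$, because $q_0=\beta$ and $q_1\ge1$.
With $\cB=\sum_{n=0}^N(1+\vt)^{q_n}\rho^n$ we therefore have
\begin{equation}\label{size}
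g\ge c\,\vt^\beta,\qquad \sigma\ge0,\qquad \sigma+|p|\le C\cB,\qquad
g+\sum_n|b_n|\rho^n\le C\min(1,\vt)\,\cB .
\end{equation}
By Young's inequality, the two terms in the definition of $q_n$ give
\begin{equation}\label{young}
\cB\le\eta\rho^\gamma+C_\eta(1+\vt^\beta),\qquad
\cB^2\le\eta\rho^\gamma+C_\eta(1+\vt^\alpha).
\end{equation}
The next inequality is our substitute for monotonicity.

\begin{lemma}\label{onesided}
For all $y,z,\vt\ge0$,
\[
\big(P(y,\vt)-P(z,\vt)\big)(y-z)\ge-C(1+\vt^\beta)\big(\sqrt y-\sqrt z\big)^2 .
\]
\end{lemma}

\begin{proof}
Let $y>z$. Then $y^\gamma-z^\gamma\ge y^{\gamma-1}(y-z)$ and
$y^n-z^n\le ny^{n-1}(y-z)$. So the left side is at least
\[
\Big(y^\gamma-N\sum_n|b_n(\vt)|y^n\Big)\frac{(y-z)^2}{y}.
\]
The bracket is at least $-C(1+\vt^\beta)$ by \eqref{size} and \eqref{young}, and
$(y-z)^2/y\le4(\sqrt y-\sqrt z)^2$.
\end{proof}

\subsection{The results that we quote}
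Apart from textbook functional analysis, we use three facts.

\smallskip
\noindent(T1) {\it Linear parabolic equations} (\cite[Ch.~IV, \S9]{LSU}, \cite{KS},
\cite[Ch.~VII]{Lb}). Let $a>0$, $v$ and $f$ be continuous on $[0,\tau]\times\TT^d$,
and let $\Theta_0\in W^{2,q}$ with $d+2<q<\infty$. The problem
\[
\partial_t\Theta+v\cdot\nabla\Theta-a\Delta\Theta=f,\qquad\Theta(0)=\Theta_0,
\]
has a unique solution with $\partial_t\Theta,\nabla^2\Theta\in L^q$. It depends
continuously on $(a,v,f)$ in the uniform norms. It has a H\"older bound that depends
on $(a,v,f)$ only through $\sup(a+a^{-1}+|v|+|f|)$. It satisfies the maximum
principle: $\Theta\le\max\Theta_0+t\sup|f|$, and $\Theta\le L$ if $\Theta_0\le L$ and
$f\le0$ on $\{\Theta>L\}$. The same holds for $-\Theta$.

\smallskip
\noindent(T2) {\it Renormalization} \cite{DL}. Let $u\in L^2_tH^1_x$ and
$f\in L^2(Q)$, and let $f^j$ be the standard mollifications of $f$ in $x$. Then
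$\cL(f^j)-(\cL f)^j\to0$ in $L^1(Q)$. Consequently, a nonnegative solution
$\rho\in L^\infty_tL^\gamma_x$ of $\cL\rho=0$ with datum $\rho_0$ satisfies
\[
\cL F(\rho)+\big(\rho F'(\rho)-F(\rho)\big)\dv u=0
\]
with datum $F(\rho_0)$, for $F=\rho\log\rho$ and for $F=\rho^n$, $n\le N$.

\smallskip
\noindent(T3) {\it Riesz transforms.} Let $\cA=\nabla\Delta^{-1}$ and
$\cR_{ij}=\partial_i\partial_j\Delta^{-1}$, both set to zero on constants. Thus $\cR f$
is a matrix if $f$ is scalar, and we write $\cR v=\nabla\Delta^{-1}\dv v$ if $v$ is a
vector. For $1<q<\infty$ the $\cR_{ij}$ are bounded on $L^q$, which gives Korn's
inequality $\|\nabla v\|_q\le C\|\DD v\|_q$. If $f_j\rightharpoonup f$ in $L^q$ and
$v_j\rightharpoonup v$ in $L^{\tilde q}$, with $1/q+1/\tilde q<1$, then
\[
(\cR f_j)v_j-f_j\,\cR v_j\longrightarrow(\cR f)v-f\,\cR v
\]
in distributions. This is the div--curl lemma \cite{Mu,FNP}, applied to
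$\cR w\cdot(v-\cR v)-(w-\cR w)\cdot\cR v$, where $w$ is $f$ times a basis vector.

\smallskip
We also need an elementary form of the Aubin--Lions lemma.

\begin{lemma}\label{product}
Suppose that $f_j\rightharpoonup f$ in $L^2(Q)$, and that each spatial Fourier
coefficient of $f_j$ is bounded in $W^{1,1}(0,T)$. Then $f_j\to f$ in $L^2_tH^{-1}_x$.
Hence $\iint\phi f_jv_j\to\iint\phi fv$ for $\phi\in C^\infty(\overline Q)$ whenever
$v_j\rightharpoonup v$ in $L^2_tH^1_x$.
\end{lemma}

\begin{proof}
Each coefficient converges in $L^2(0,T)$. The frequencies larger than $L$
contribute at most $C/L$ to the norm.
\end{proof}

\section{The strategy of the construction}

The {\bf First Step} is to build approximate solutions. Adding $\eps\Delta\rho$ to the
continuity equation puts a term $\eps\chi\Delta\rho$ in the entropy equation. For an
unstable pressure this term can destroy entropy, at a rate $\eps|\nabla\rho|^2$
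times a factor that is unbounded in $\vt$. We dominate that rate by a quantity $W$.
We then withdraw the heat $\vt W$ at each point and return it uniformly over the
torus. This leaves the energy unchanged. Where $\vt$ is large, it produces much more
entropy than is lost, and the estimates close. The Galerkin dimension is tied to
$\eps$, so that there is only one limit to take.

The {\bf Second Step} is the strong convergence of the temperature, and then of the
density. The latter implies that $W\to0$, so that the artificial losses of entropy
disappear.

The {\bf Third Step} concerns $\log\vt$. The entropy estimate controls its gradient
but not its mean. We show that the fluid can be cold almost everywhere only for a
short time, and then pass to the limit.

\section{First step: Approximate solutions and uniform estimates}

\subsection{The approximate system}
For $0<\eps<1$, choose smooth $\rho_{0,\eps}>0$ of mass $M$, smooth $\vt_{0,\eps}>0$,
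and then a trigonometric polynomial $u_{0,\eps}$, in such a way that
\[
\rho_{0,\eps}\to\rho_0\ \text{ in }L^\gamma,\qquad
\vt_{0,\eps}\to\vt_0\ \text{ in }L^\beta,\qquad
\sqrt{\rho_{0,\eps}}\,u_{0,\eps}\to m_0/\sqrt{\rho_0}\ \text{ in }L^2 .
\]
By \eqref{size} and \eqref{young}, the initial values of $g$ and $\sigma$ converge in
$L^1$, and the initial energies tend to $\cE_0$.

Let $X_k$ be the space of vector valued trigonometric polynomials of degree at most
$k$ in each variable. Let $\cF$ be the convolution with the Fej\'er kernel $K_k$ of
that degree. It is a self-adjoint contraction of every $L^q$, and
$\|f-\cF f\|_1\le\|\nabla f\|_1\int|y|K_k(y)\,dy$. We fix $k=k(\eps)\ge1/\eps$ so large
that $u_{0,\eps}\in X_k$ and
\begin{equation}\label{fejer}
\|f-\cF f\|_1\le \exp(-1/\eps)\,\|\nabla f\|_1\qquad\text{for all }f\in W^{1,1}.
\end{equation}

We omit the index $\eps$ in this section. Set $m=\rho u$, $J=m-\eps\nabla\rho$ and
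\[
W=\eps(1+\vt)^{\beta-1}(1+\rho)^{2N-2}|\nabla\rho|^2,\qquad
Z=\vt W+\eps\gamma\rho^{\gamma-2}|\nabla\rho|^2 .
\]
The approximate system, with $u(t)\in X_k$, is
\begin{align}
&\cL\rho=\eps\Delta\rho,\label{a1}\\
&\frac d{dt}\int m\cdot\varphi=\int(u\otimes J-\cS+P\,\mathrm{Id}):\nabla\varphi
\qquad\text{for all }\varphi\in X_k,\label{a2}\\
&\cL g+\pp\dv u-\dv(\kappa\nabla\vt)
=\cS:\nabla u+\eps(1-\vt^\alpha)-\vt W+\int Z .\label{a3}
\end{align}
Here $(u\otimes J):\nabla\varphi=u\cdot(J\cdot\nabla)\varphi$. For smooth $F$,
equation \eqref{a1} gives
\begin{equation}\label{ren}
\cL F(\rho)+(\rho F'-F)\dv u=\eps\Delta F(\rho)-\eps F''(\rho)|\nabla\rho|^2 .
\end{equation}
The mass and the total momentum are conserved. Test \eqref{a2} with $u$, and add the
integrals of \eqref{a3} and of \eqref{ren} with $F=\rho^\gamma/(\gamma-1)$. The
terms in $\nabla\rho$ cancel by the definition of $Z$, so that
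\begin{equation}\label{en}
\frac d{dt}\int\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}+g\Big)
=\eps\int(1-\vt^\alpha).
\end{equation}
With \eqref{size} and \eqref{young}, this gives, uniformly in $\eps$,
\begin{equation}\label{linf}
\sup_{t\le T}\int\big(\rho|u|^2+\rho^\gamma+\vt^\beta+\cB\big)\le C .
\end{equation}

\begin{proposition}
System \eqref{a1}--\eqref{a3} has a solution on $[0,\infty)$ with the chosen data.
The velocity is $C^1$ in time. The density is positive, $C^1$ in time and smooth in
space. The temperature is positive and continuous, with
$\partial_t\vt,\nabla^2\vt\in L^q(Q)$ for some $q>d+2$ and every $T$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $\eps$. In the variable
$\Theta=\int_0^\vt\kappa(z)\,dz$, equation \eqref{a3} becomes
\begin{equation}\label{kirch}
\partial_t\Theta+u\cdot\nabla\Theta-a\Delta\Theta=af,\qquad a=\kappa/\partial_\vt g,
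\end{equation}
where $f$ contains no derivative of $\vt$:
\[
f=\cS:\nabla u+\eps(1-\vt^\alpha)+\int Z
-\vt W-(g+\pp)\dv u-\partial_\rho g\,(\partial_t\rho+u\cdot\nabla\rho).
\]

{\it Local existence.} Consider the closed convex set of continuous pairs
$(\hat u,\hat\Theta)$ on $[0,\tau]\times\TT^d$ such that $\hat u(t)\in X_k$,
$|\hat u-u(0)|\le1$ and $\frac12\min\Theta(0)\le\hat\Theta\le2\max\Theta(0)$. Solve the
linear equation \eqref{a1} with velocity $\hat u$. Given \eqref{a1}, equation
\eqref{a2} is equivalent to
\[
\int\rho\,\partial_tu\cdot\varphi
=\int(P\,\mathrm{Id}-\cS):\nabla\varphi-\int(J\cdot\nabla)u\cdot\varphi .
\]
Evaluate its right side at $(\rho,\hat u,\hat\Theta)$. This defines a bounded
$\partial_tu\in X_k$, hence $u$. Evaluate the coefficients and the right side of
\eqref{kirch} in the same way, and define $\Theta$ by (T1). By (T1), the map
$(\hat u,\hat\Theta)\mapsto(u,\Theta)$ is continuous and compact, and it preserves the
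set if $\tau$ is small. Schauder's theorem gives a solution. The time $\tau$ depends
only on initial bounds for $|u|$, $\|\rho\|_{C^2}$, $1/\rho$, $\vt$ and $1/\vt$.

{\it Continuation.} We can restart at any time at which $\Theta\in W^{2,q}$, hence at
almost every time. It thus suffices to bound these five quantities on bounded time
intervals. The nonnegative densities of mass $M$ in a ball of $L^\gamma$ form a weakly
compact set, and a nonzero element of $X_k$ vanishes only on a null set. Therefore
$\int\rho|u|^2\ge c\|u\|_\infty^2$, and \eqref{linf} bounds $u$ in $X_k$. The linear
equation \eqref{a1} then bounds $1/\rho$, $\partial_t\rho$ and all the space
derivatives of $\rho$. Now $0\le\int Z\le C$ by \eqref{linf}, and so
\[
\eps(1-\vt^\alpha)-C(\vt+\vt^\beta)\le f\le C(1+\vt^\beta)-\eps\vt^\alpha .
\]
Thus $f>0$ where $\vt$ is small and, since $\alpha>\beta$, $f<0$ where $\vt$ is large.
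The maximum principle bounds $\vt$ and $1/\vt$.
\end{proof}

\subsection{The entropy estimate}
From now on $\eps$ is small, and the constants depend on $T$ and the data but not
on $\eps$. By \eqref{chain} and \eqref{gibbs},
$\cL\sigma+p\dv u=\vt^{-1}(\cL g+\pp\dv u)+\eps\chi\Delta\rho$. Inserting \eqref{a3},
we find
\begin{multline}\label{aent}
\cL\sigma+p\dv u-\dv(\kappa\nabla\log\vt+\eps\chi\nabla\rho)\\
=\frac{\cS:\nabla u}\vt+\kappa|\nabla\log\vt|^2+\frac1\vt\Big(\eps+\int Z\Big)-R,
\end{multline}
where $R=\eps\vt^{\alpha-1}+W+\eps\nabla\chi\cdot\nabla\rho$. Define
\[
Y(t)=\int(g+\sigma),\qquad
\cD(t)=\int\Big[\Big(1+\frac1\vt\Big)\cS:\nabla u+\kappa|\nabla\log\vt|^2\Big].
\]
We have $0\le Y\le C$ by \eqref{linf}. Since $\cS:\nabla u\ge c|\DD u|^2$, the
dissipation $\cD$ controls the squared $L^2$ norms of $\DD u/\sqrt\vt$, $\nabla u$,
$\nabla\log\vt$, $\nabla\vt$ and $\nabla\vt^{\alpha/2}$.

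By the inequalities of H\"older and Sobolev,
\[
\int\vt^{\alpha+2/\gamma}\le\|\vt^{\alpha/2}\|_r^2\,\|\vt\|_1^{2/\gamma}
\le C\Big(\cD+\int\vt^\alpha\Big),
\]
and Young's inequality absorbs the last integral. We combine this with \eqref{young}
and with the pointwise bound
$\min(1,\vt)(1+\vt^\alpha)\le\eta\vt^{\alpha+2/\gamma}+C_\eta\vt$, and obtain
\begin{equation}\label{star}
\int\big(\vt^{\alpha+2/\gamma}+\cB^2\big)\le C(1+\cD),\qquad
\int\min(1,\vt)\,\cB^2\le\eta(1+\cD)+C_\eta\int\vt .
\end{equation}

\begin{proposition}\label{bounds}
We have
\begin{equation}\label{Y}
Y'\ge\frac12\cD+c\int Z-C\int W-\eta-C_\eta\int\vt-C\eps
\end{equation}
and
\begin{equation}\label{diss}
\int_0^T\cD\,dt+\iint\big(Z+W+\eps|\nabla\rho|^2\big)\le C .
\end{equation}
\end{proposition}

\begin{proof}
By (A3) and (A4),
$|\chi|+|\partial_\rho\chi|+\vt|\partial_\vt\chi|\le C(1+\vt)^{\beta-1}(1+\rho)^{N-1}$.
Since $(1+\vt)^{\beta-1}\le C\kappa$, Young's inequality gives
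\begin{equation}\label{chi}
\eps|\nabla\chi\cdot\nabla\rho|\le CW+C\eps\kappa|\nabla\log\vt|^2,\qquad
\eps|\chi\nabla\rho|\le CW+C\eps\kappa .
\end{equation}
Hence, by \eqref{star},
\begin{equation}\label{rem}
\int\big(|R|+\eps|\chi\nabla\rho|\big)\le C\int W+C\eps(1+\cD).
\end{equation}
Add the integrals of \eqref{a3} and \eqref{aent}. Using $Z\ge\vt W$ and
$\int\vt^{-1}\ge(\int\vt)^{-1}\ge c$, we get
\[
Y'\ge\cD-C\int\cB|\dv u|+c\int Z-C\int W-C\eps(1+\cD).
\]
Moreover $C\int\cB|\dv u|\le\frac14\cD+C\int\min(1,\vt)\cB^2$. Thus \eqref{Y} follows
from \eqref{star}.

The weight in $W$ was chosen so that
\begin{equation}\label{WZ}
W\le\eta Z+C_\eta\,\eps|\nabla\rho|^2 .
\end{equation}
Indeed, $W\le\eta\vt W$ where $\vt\ge1/\eta$. Elsewhere the weight is at most
$\eta\gamma\rho^{\gamma-2}+C_\eta$, because $2N<\gamma$. Finally, \eqref{ren} with
$F=\rho^2$ and the bound on $\|\rho\|_4$ give
\[
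\eps\iint|\nabla\rho|^2\le C+\iint\rho^2|\dv u|\le C+C\int_0^T\cD^{1/2}dt .
\]
Integrate \eqref{Y} in time and use the last two inequalities, with $\eta$ small in
\eqref{WZ}. This proves \eqref{diss}.
\end{proof}

Let us collect the consequences. The mean of $u$ is controlled by
$M|\int u|\le|\int m|+C\|\rho\|_2\|\nabla u\|_2$. Therefore
\begin{equation}\label{unif}
\|u\|_{L^2_tH^1_x}+\|\vt\|_{L^2_tH^1_x}+\|\vt^{\alpha/2}\|_{L^2_tH^1_x}
+\|\vt\|_{L^{\alpha+2/\gamma}(Q)}+\|\cB\|_{L^2(Q)}\le C .
\end{equation}
Let $\gamma'=\gamma/(\gamma-1)$. H\"older's inequality gives
$\|m\|_2\le\|\rho\|_\gamma\|u\|_r$ and
$\|u\otimes m\|_{\gamma'}\le\|\rho\|_\gamma\|u\|_r^2$. With $\tilde r$ in place of
$r$, the space exponents on the left increase. Interpolating with the bounds in
$L^\infty_tL^1_x$, we find $q\in(1,2)$ such that
\begin{equation}\label{mbound}
\|m\|_{L^{2q}(Q)}+\|u\otimes m\|_{L^q_tL^{\gamma'}_x}\le C .
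\end{equation}
Finally, the bound on $Z$ gives
\begin{equation}\label{crude}
\iint\rho^{\gamma+2}\le\int_0^T\|\rho\|_\gamma^2\,\|\rho^{\gamma/2}\|_r^2\,dt\le C/\eps .
\end{equation}

\subsection{The pressure identity}
The following classical identity will be used three times: for the integrability of
the pressure, for the compactness of the density, and for the positivity of the
temperature. In a differential relation, $o(1)$ denotes a function of time that
tends to zero in $L^1(0,T)$ as $\eps\to0$.

\begin{lemma}
For $\phi\in C^\infty(\overline Q)$, set $V_\phi=\int m\cdot\cF\cA(\phi\rho)$ and
$\cC_\phi=\big(\cR(\phi\rho)\big)m-\phi\rho\,\cR m$. Then
\begin{equation}\label{flux}
\begin{split}
V_\phi'={}&\int\phi\rho\,(P-\nu\dv u)-\int P\int\phi\rho\\
&+\int m\cdot\cA(\rho\,\partial_t\phi+m\cdot\nabla\phi)+\int u\cdot\cC_\phi+o(1).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The field $\cF\cA(\phi\rho)$ belongs to $X_k$, and $\partial_t\rho=-\dv J$. So
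\eqref{a2} gives
\[
V_\phi'=\int\cF m\cdot\big[\cA(\rho\,\partial_t\phi+J\cdot\nabla\phi)-\cR(\phi J)\big]
+\int(u\otimes J-\cS+P\,\mathrm{Id}):\cR\cF(\phi\rho).
\]
If we replace $J$ by $m$ and $\cF$ by the identity, we obtain the explicit terms of
\eqref{flux}, because $\int\cS:\cR f=\nu\int f\dv u$ and the trace of $\cR f$ is
$f-\int f$.

The first replacement costs at most $C\eps\|\nabla\rho\|_2\|u\|_r$, which is
$O(\sqrt\eps)$ in $L^1(0,T)$. For the second, $\nabla m$ and $\nabla(\phi\rho)$ are
$O(\eps^{-1/2})$ in $L^1(Q)$. By \eqref{fejer}, $m-\cF m$ and $\phi\rho-\cF(\phi\rho)$
are then exponentially small in $L^1(Q)$. By interpolation with \eqref{mbound} and
\eqref{crude}, they are exponentially small in $L^2(Q)$ and in $L^{\gamma+1}(Q)$
respectively. This settles the first integral. It also settles the pressure term,
since $\|P\|_{L^{1+1/\gamma}(Q)}\le C/\eps$. Lastly, $\phi\rho-\cF(\phi\rho)$ is
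bounded in $L^\infty_tL^\gamma_x$, and so tends to zero in
$L^{q/(q-1)}_tL^\gamma_x$, while $u\otimes m-\cS$ is bounded in $L^q_tL^{\gamma'}_x$.
\end{proof}

We have $|V_\phi|\le C$, because $\cA$ maps $L^\gamma$ into $L^\infty$. With
$r'=r/(r-1)$, we also have
\begin{equation}\label{comm}
\|\cC_\phi\|_{r'}\le C\|\rho\|_\gamma\|m\|_2\le C\|u\|_r .
\end{equation}
Integrating \eqref{flux} in time with $\phi=1$, we conclude that $\iint\rho P\le C$.
Since $\pp$ is bounded in $L^2(Q)$,
\begin{equation}\label{gain}
\iint\rho^{\gamma+1}\le C,\qquad \|P\|_{L^{1+1/\gamma}(Q)}\le C .
\end{equation}

\section{Second step: Compactness of the temperature and of the density}

\subsection{Weak limits}
We restore the index $\eps$ and let $\eps\to0$. We pass to subsequences without
further mention, diagonally in $T$, and a bar denotes a weak limit. By \eqref{unif},
$u_\eps\rightharpoonup u$ and $\vt_\eps\rightharpoonup\vt$ in $L^2_tH^1_x$. By
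\eqref{a1} and \eqref{a2}, the time derivative of each Fourier coefficient of
$\rho_\eps$ and $m_\eps$ is bounded in $L^2(0,T)$, up to a term $o(1)$. The
Arzel\`a--Ascoli theorem and \eqref{linf} give
\begin{equation}\label{cw}
\rho_\eps\to\rho\ \text{ in }C([0,T];L^\gamma\text{ weak}),\qquad
m_\eps\to m\ \text{ in }C([0,T];L^{2\gamma/(\gamma+1)}\text{ weak}),
\end{equation}
with $\rho(0)=\rho_0$ and $m(0)=m_0$.

Lemma~\ref{product} applies to $m_\eps$. It also applies to $\rho_\eps^n$ for
$n\le N$, to $\rho_\eps\log\rho_\eps$ and to $\sigma_\eps$. Indeed, these are bounded
in $L^2(Q)$, and all the fluxes and sources in \eqref{ren} and \eqref{aent} are
bounded in $L^1(Q)$. For the nonnegative terms $\eps F''|\nabla\rho_\eps|^2$ and
$\vt_\eps^{-1}(\eps+\int Z_\eps)$, this follows by integrating the equation itself.
In particular $m=\rho u$ and $u_\eps\otimes m_\eps\to u\otimes m$ in distributions.
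So \eqref{mass} holds, and \eqref{mom} holds with $\overline P\in L^{1+1/\gamma}(Q)$
in place of $P$.

\subsection{The temperature}

\begin{proposition}\label{temp}
$\vt_\eps\to\vt$ almost everywhere and in $L^\alpha(Q)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{product}, $\iint\sigma(\rho_\eps,\vt_\eps)(\vt_\eps-\vt)\to0$. By the
same lemma, $\rho_\eps^n(\vt_\eps-\vt)$ tends to zero in distributions for $n\le N$,
hence weakly in $L^{4/3}(Q)$, where it is bounded. As $\sigma$ is a polynomial in
$\rho$, the integral of $\sigma(\rho_\eps,\vt)(\vt_\eps-\vt)$ over $\{\vt\le L\}$
tends to zero for every $L$. The two factors are bounded in $L^2(Q)$ and $L^4(Q)$, so
the integral over $\{\vt>L\}$ is at most $C|\{\vt>L\}|^{1/4}$ in absolute value.
Since every coefficient of $\sigma$ is nondecreasing, it follows that
\[
0\le\iint\big(b_0'(\vt_\eps)-b_0'(\vt)\big)(\vt_\eps-\vt)
\le\iint\big(\sigma(\rho_\eps,\vt_\eps)-\sigma(\rho_\eps,\vt)\big)(\vt_\eps-\vt)\to0 .
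\]
The function $b_0'$ is strictly increasing, so $\vt_\eps\to\vt$ almost everywhere.
The bound in $L^{\alpha+2/\gamma}(Q)$ gives the convergence in $L^\alpha(Q)$.
\end{proof}

\subsection{The density}

\begin{lemma}\label{vanish}
Let $u\in L^2_tH^1_x$, and let $\rho,\Gamma,\Lambda\in L^2(Q)$ be nonnegative. Assume
that $\cL\rho=0$, and that $\cL\Gamma\le\Lambda\Gamma$ with zero initial datum, that is,
\[
-\iint\Gamma(\partial_t\phi+u\cdot\nabla\phi)\le\iint\Lambda\Gamma\phi
\qquad\text{for }0\le\phi\in C_c^\infty([0,T)\times\TT^d).
\]
Then $\rho\,\Gamma=0$ almost everywhere.
\end{lemma}

\begin{proof}
For $\delta>0$, let $G(y,z)=yz/(z+\delta y)$. This function is smooth for $y>0$,
$z\ge0$ and homogeneous of degree one. It satisfies $G(y,0)=0$ and
\[
0\le\partial_yG\le1,\qquad 0\le\partial_zG\le\frac1\delta,\qquad
z\,\partial_zG=y\,\frac{\delta yz}{(z+\delta y)^2}\le y .
\]
Both $G$ and $z\,\partial_zG$ extend continuously by zero to $y=0$.

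Mollify in $x$, and put $y_j=\rho^j+1/j$ and $z_j=\Gamma^j$. By (T2), $\cL y_j=\zeta_j$
and $\cL z_j\le\Lambda z_j+\zeta_j'$, where $\zeta_j,\zeta_j'\to0$ in $L^1(Q)$. Apply
\eqref{chain}, whose last term vanishes by homogeneity, and integrate. For a.e.\ $t$,
\[
\int G(y_j,z_j)(t)\le\iint\Lambda\,z_j\,\partial_zG(y_j,z_j)
+\iint\Big(|\zeta_j|+\frac{|\zeta_j'|}\delta\Big).
\]
To justify the chain rule in time, extend $z_j$ by $0$ and $y_j$ by $y_j(0)$ to
$t<0$, mollify in time, and use $\partial_zG\ge0$. Letting $j\to\infty$, we obtain
\[
\int\frac{\rho\,\Gamma}{\Gamma+\delta\rho}(t)\le
\iint\Lambda\rho\,\frac{\delta\rho\,\Gamma}{(\Gamma+\delta\rho)^2}.
\]
Now let $\delta\to0$. The integrand on the right tends to zero pointwise and is
dominated by $\Lambda\rho\in L^1(Q)$. The left side tends to the integral of
$\rho(t)$ over $\{\Gamma(t)>0\}$, which therefore vanishes.
\end{proof}

\begin{proposition}\label{dens}
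$\rho_\eps\to\rho$ almost everywhere and in $L^\gamma(Q)$, and $W_\eps\to0$ in $L^1(Q)$.
\end{proposition}

\begin{proof}
{\it The effective viscous flux.} Let $\phi\in C_c^\infty(Q)$. The field
$\cA(\phi\rho)$ has its time derivative in $L^2(Q)$ and its gradient in
$L^{\gamma+1}(Q)\cap L^\infty_tL^\gamma_x$. By mollification, it is an admissible test
function in the limit momentum equation. The computation leading to \eqref{flux}
shows that the four explicit terms there, formed with $(\rho,u,\overline P)$, have a
sum with zero time integral.

The time integrals of the last three of these terms pass to the limit. For the
first of them, $\int\phi\rho_\eps$ converges uniformly in time. For the second,
$m_\eps\to m$ in $L^2_tH^{-1}_x$, and the other factor converges weakly in
$L^2_tH^1_x$. For the third, (T3) and \eqref{cw} show that
$\cC_{\phi,\eps}(t)\to\cC_\phi(t)$ in distributions for every $t$, because $\gamma>3$.
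This sequence is bounded in $L^\infty_tL^1_x$, so it converges in $L^2_tH^{-d}_x$. It
is bounded in $L^2_tL^{r'}_x$ by \eqref{comm}, and $L^{r'}$ embeds compactly in
$H^{-1}$. Hence it converges in $L^2_tH^{-1}_x$, which suffices.

The remaining term must then converge as well, which means that
\begin{equation}\label{evf}
\iint\phi\,\big(P(\rho_\eps,\vt_\eps)-\nu\dv u_\eps\big)(\rho_\eps-\rho)\to0 .
\end{equation}

{\it The defect.} Let $\Gamma=\overline{\rho\log\rho}-\rho\log\rho\in L^2(Q)$, and let
$H$ be the weak limit of $(\sqrt{\rho_\eps}-\sqrt\rho)^2$ in $L^\gamma(Q)$. On
$\{\rho=0\}$ the nonnegative functions $\rho_\eps$ converge strongly, so that
$H=\Gamma=0$ there. On the sets $\{1/L<\rho<L\}$, take weak limits in the elementary
inequality
\[
(\sqrt{\rho_\eps}-\sqrt\rho)^2\le
\rho_\eps\log\rho_\eps-\rho\log\rho-(1+\log\rho)(\rho_\eps-\rho).
\]
This shows that $0\le H\le\Gamma$ almost everywhere in $Q$.

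By Proposition~\ref{temp}, $\pp(\rho,\vt_\eps)$ converges almost everywhere, and it is
bounded in $L^2(Q)$. So $P(\rho,\vt_\eps)$ converges strongly in $L^{1+1/\gamma}(Q)$.
By \eqref{gain}, we may therefore subtract it from $P(\rho_\eps,\vt_\eps)$ in
\eqref{evf}. Take $\phi\ge0$, and use Lemma~\ref{onesided} and the strong
convergence of $\vt_\eps^\beta$ in $L^2(Q)$. We find
\[
\rho\dv u-\overline{\rho\dv u}\le\Lambda H\le\Lambda\Gamma,\qquad
\Lambda=C(1+\vt^\beta)\in L^2(Q).
\]
On the other hand, \eqref{ren} with Lemma~\ref{product}, and (T2), give
\[
\cL\big(\overline{\rho\log\rho}\big)+\overline{\rho\dv u}\le0,\qquad
\cL(\rho\log\rho)+\rho\dv u=0,
\]
both with datum $\rho_0\log\rho_0$. Hence $\cL\Gamma\le\Lambda\Gamma$ with zero datum.
By Lemma~\ref{vanish}, $\Gamma=0$ on $\{\rho>0\}$. Thus $H=0$ in $Q$, that is,
$\sqrt{\rho_\eps}\to\sqrt\rho$ in $L^2(Q)$. With \eqref{gain}, this proves the
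assertions on $\rho_\eps$.

{\it The artificial terms.} By \eqref{ren} with $F=\rho^2$,
\[
2\eps\iint(T-t)|\nabla\rho_\eps|^2
=T\int\rho_{0,\eps}^2-\iint\rho_\eps^2\big(1+(T-t)\dv u_\eps\big).
\]
Since $\rho_\eps^2\to\rho^2$ in $L^2(Q)$, the right side converges to the same
expression in $(\rho,u)$, which is zero by (T2). As $T$ is arbitrary,
$\eps\iint|\nabla\rho_\eps|^2\to0$. Then \eqref{WZ} and \eqref{diss} give
$\limsup\iint W_\eps\le C\eta$ for every $\eta$.
\end{proof}

\section{Third step: Positivity of the temperature and proof of the main result}
\label{third}

\subsection{The set of low temperatures}
To apply Poincar\'e's inequality to $\log\vt$, we must know that $\vt$ is not small on
most of the torus. This needs an argument, because $\sigma$ stays bounded as
$\vt\to0$ and the term $p\dv u$ can cool the fluid.

\begin{proposition}\label{cold}
The limit temperature satisfies $|\{(t,x)\in Q:\vt<\delta/2\}|\le C\delta^{\omega/16}$
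for $0<\delta<1$. In particular, $\vt>0$ almost everywhere and $\log\vt\in L^2(Q)$.
\end{proposition}

The proof rests on two lemmas about the approximate solutions, and we omit the
index $\eps$ until the end of this subsection. The terms $o(1)$ refer to $\eps\to0$,
with the other parameters fixed. Recall that $W\to0$ in $L^1(Q)$.

\begin{lemma}\label{lowgrad}
For $0<\delta<1$, we have
$\iint\mathbf 1_{\{\vt<\delta\}}|\nabla\log\vt|^2\le C\delta^\omega+o(1)$.
\end{lemma}

\begin{proof}
Put $\vt_\delta=\min(\vt,\delta)$ and $h=1/\vt_\delta-1/\delta$. Let $\sigma_\delta$,
$\chi_\delta$ and $p_\delta$ be the values of $\sigma-g/\delta$, $\chi$ and
$p-\pp/\delta$ at $(\rho,\vt_\delta)$. By \eqref{gibbs},
$d\sigma_\delta=h\,dg+\chi_\delta\,d\rho$ and
$\sigma_\delta-hg-\rho\chi_\delta=h\pp-p_\delta$. So \eqref{chain} gives
\[
\cL\sigma_\delta+p_\delta\dv u=h\,(\cL g+\pp\dv u)+\eps\chi_\delta\Delta\rho .
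\]
The function $\sigma_\delta$ is nondecreasing in $\vt$ and vanishes at $\vt=0$. By (A4),
\[
0\le\sigma_\delta\le C\delta^\omega(1+\rho^N),\qquad
|p_\delta|\le C(1+\rho^N)\big(\delta^\omega+\mathbf 1_{\{\vt<\delta\}}\big).
\]
Insert \eqref{a3} and integrate over $Q$. The negative sources contribute $o(1)$,
since $h(\eps\vt^\alpha+\vt W)\le\eps+W$. So does $\eps\chi_\delta\Delta\rho$, since
\eqref{chi} also holds for $\chi_\delta$. Dropping the nonnegative sources, we get
\[
\iint\mathbf 1_{\{\vt<\delta\}}\,\kappa|\nabla\log\vt|^2
\le C\delta^\omega+C\iint(1+\rho^N)\Big(\delta^\omega+\sqrt{\delta/\vt}\Big)|\dv u|+o(1).
\]
The last integral is at most $C\delta^\omega$ by \eqref{diss}, because $\omega\le1/2$.
\end{proof}

The second lemma expresses that a cold fluid cannot stay at rest. Its energy must
then be stored in variations of the density, and these set it in motion. We measure
this with $V=V_1$, the usual corrector in proofs of decay to equilibrium (see for
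instance \cite{FZZ}).

\begin{lemma}\label{times}
For $\ell>0$, we have $|\{t\in[0,T]:Y(t)+|V(t)|\le\ell\}|\le C\ell+o(1)$.
\end{lemma}

\begin{proof}
Since the trivial state is excluded, the inequalities of Jensen and Cauchy--Schwarz
give
\[
\cE_*:=\cE_0-\frac1{2M}\Big|\int m_0\Big|^2-\frac{M^\gamma}{\gamma-1}>0 .
\]
Let $u_*=M^{-1}\int m$, which does not depend on time. By \eqref{en} and
\eqref{unif}, uniformly in $t$,
\[
\frac1{\gamma-1}\int(\rho^\gamma-M^\gamma)=\cE_*-\frac12\int\rho|u-u_*|^2-\int g+o(1).
\]
Here $\int\rho|u-u_*|^2\le\int\rho\,|u-\int u|^2\le C\cD$. For $\phi=1$, identity
\eqref{flux} reads
\[
V'=\int P\,(\rho-M)-\nu\int\rho\dv u+\int u\cdot\cC_1+o(1).
\]
Young's inequality gives $\rho^\gamma(\rho-M)\ge\frac M\gamma(\rho^\gamma-M^\gamma)$.
As the $\cR_{ij}$ are self-adjoint, $\int u\cdot\cC_1$ does not change when a
constant vector is added to $u$. So it is at most $C\cD$ in absolute value, by
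\eqref{comm} applied to $u-\int u$. With $2c_*=M(\gamma-1)\cE_*/\gamma$, we obtain
\begin{align*}
V'&\ge2c_*-C\big(\|g\|_2+\|\pp\|_2+\cD^{1/2}+\cD\big)+o(1)\\
&\ge c_*-C_*\cD-C\int\vt+o(1).
\end{align*}
The second line uses Young's inequality, \eqref{size} and the second bound in
\eqref{star}. Now use \eqref{Y} with $2C_*\eta\le c_*/2$, and recall that
$\int\vt\le CY^{1/\beta}$. This gives
\begin{equation}\label{lyap}
(V+2C_*Y)'\ge\frac{c_*}2-CY^{1/\beta}+o(1),\qquad Y'\ge-C+o(1).
\end{equation}

Let $\tau>0$ be a small constant. We may assume that $\ell\le\tau$, the claim being
trivial otherwise. Suppose that $t_1<t_2\le t_1+\tau$ both belong to the set in the
statement. By the second inequality in \eqref{lyap}, integrated up to $t_2$, we have
$Y\le C\tau+o(1)$ uniformly on $[t_1,t_2]$. Fix $\tau$ so small that this implies
$CY^{1/\beta}\le c_*/4$ for small $\eps$. The first inequality then gives
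$t_2-t_1\le C\ell+o(1)$, uniformly in $t_1$ and $t_2$. We conclude by covering
$[0,T]$ with finitely many intervals of length $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cold}]
The components of $\cF\cA$ are skew-adjoint, so $V=\int\rho\,(u-\int u)\cdot\cF\cA\rho$.
By the inequalities of Poincar\'e and Korn,
\[
|V|\le C\|\rho\|_4\Big\|u-\int u\Big\|_{4/3}\le C\|\DD u\|_{4/3}.
\]
Let $I$ be the set of times at which $|\{x:\vt\ge\delta\}|<\delta^{\omega/2}$. For
$t\in I$, split the integrals according to whether $\vt<\delta$ or not. Using (A4),
H\"older's inequality and \eqref{star}, we find
\[
Y+|V|\le C\big(\delta^\omega+\delta^{\omega/4}\|\cB\|_2\big)
+C\big(\delta^{1/2}+\delta^{\omega/8}\big)\cD^{1/2}
\le C\delta^{\omega/8}(1+\cD).
\]
By \eqref{diss}, $1+\cD\le\delta^{-\omega/16}$ outside a set of times of measure at most
$C\delta^{\omega/16}$. Lemma~\ref{times} therefore gives
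$|I|\le C\delta^{\omega/16}+o(1)$.

For $t\notin I$, the function $f=(\log(\delta/\vt))_+$ vanishes on a set of measure at
least $\delta^{\omega/2}$. By Poincar\'e's inequality,
$\|f\|_2^2\le C\delta^{-\omega/2}\|\nabla f\|_2^2$. Since $f\ge\log2$ where
$\vt<\delta/2$, Lemma~\ref{lowgrad} yields
\[
|\{(t,x)\in Q:\vt<\delta/2\}|\le|I|+C\delta^{\omega/2}+o(1)\le C\delta^{\omega/16}+o(1).
\]
Proposition~\ref{temp} and Fatou's lemma transfer this bound to the limit temperature.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Propositions~\ref{temp} and~\ref{dens} and the bounds \eqref{unif} and
\eqref{gain}, the functions $\rho^\gamma$, $P$, $g$ and $\sigma$, evaluated at
$(\rho_\eps,\vt_\eps)$, converge in $L^1(Q)$ to their values at $(\rho,\vt)$. In
particular $\overline P=P(\rho,\vt)$, so \eqref{mass} and \eqref{mom} hold. By
\eqref{en} and \eqref{unif}, the approximate energy tends to $\cE_0$ uniformly on
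$[0,T]$. Since $m_\eps\cdot u_\eps\to\rho|u|^2$ in distributions, this proves
\eqref{energy}.

By \eqref{diss}, the sequences $\DD u_\eps/\sqrt{\vt_\eps}$ and
$\sqrt{\kappa(\vt_\eps)}\,\nabla\log\vt_\eps$ converge weakly in $L^2(Q)$. Multiply
them by the strongly convergent factors $\sqrt{\vt_\eps}$ and
$\vt_\eps/\sqrt{\kappa(\vt_\eps)}$. As $\vt>0$ almost everywhere, this identifies
their limits as $\DD u/\sqrt\vt$ and $\sqrt{\kappa(\vt)}\,\nabla\vt/\vt$. In
particular $\nabla\vt/\vt\in L^2(Q)$. With Proposition~\ref{cold}, it follows that
$\log(\vt+\delta)\to\log\vt$ in $L^2_tH^1_x$ as $\delta\to0$. The other regularity
statements, and the initial values of $\rho$ and $\rho u$, follow from \eqref{energy},
\eqref{unif}, \eqref{gain} and \eqref{cw}.

It remains to test \eqref{aent} with $0\le\phi\in C_c^\infty([0,T)\times\TT^d)$. The
terms $R_\eps$ and $\eps\chi_\eps\nabla\rho_\eps$ tend to zero in $L^1(Q)$, by
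\eqref{rem} and Proposition~\ref{dens}. The product $\sigma_\eps u_\eps$ converges by
Lemma~\ref{product}. The term $p(\rho_\eps)\dv u_\eps$ and the entropy flux converge
because $p(\rho_\eps)$ and $\sqrt{\kappa(\vt_\eps)}$ converge strongly in $L^2(Q)$. The
entropy production is a nonnegative quadratic form in the two weakly convergent
sequences above, so it is lower semicontinuous. We drop the nonnegative term
$\vt_\eps^{-1}(\eps+\int Z_\eps)$. Finally, (T2) gives $p\dv u=-\cL\Pi(\rho)$ with datum
$\Pi(\rho_0)$, and $\sigma-\Pi=\rho s$. We arrive at
\begin{multline*}
-\iint\rho s\,(\partial_t\phi+u\cdot\nabla\phi)
+\iint\frac{\kappa(\vt)\nabla\vt}\vt\cdot\nabla\phi\\
\ge\int\rho_0s(\rho_0,\vt_0)\,\phi(0)
+\iint\frac\phi\vt\Big(\cS:\nabla u+\frac{\kappa(\vt)|\nabla\vt|^2}\vt\Big).
\end{multline*}
This contains \eqref{ent}. Letting $\phi$ approach $\mathbf 1_{[0,t]}\,\psi(x)$, with
$\psi\ge0$ smooth, we also obtain
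\[
\operatorname*{ess\,lim\,inf}_{t\to0^+}\int(\rho s)(t)\,\psi
\ge\int\rho_0s(\rho_0,\vt_0)\,\psi,
\]
which is the initial condition for the entropy. The approximate solutions and the
diagonal subsequence do not depend on $T$, so the solution is global. \qed

\begin{thebibliography}{99}

\bibitem{BJ} D.~Bresch, P.-E.~Jabin, Global existence of weak solutions for
compressible Navier--Stokes equations: thermodynamically unstable pressure and
anisotropic viscous stress tensor, {\it Ann. of Math.} 188 (2018), 577--684.

\bibitem{BJW0} D.~Bresch, P.-E.~Jabin, F.~Wang, Compressible Navier--Stokes equations
with heterogeneous pressure laws, {\it Nonlinearity} 34 (2021); arXiv:2007.03202.

\bibitem{BJW} D.~Bresch, P.-E.~Jabin, F.~Wang, Global existence of weak solutions for
compressible Navier--Stokes--Fourier equations with the truncated virial pressure law,
{\it Commun. Appl. Ind. Math.} (2023), doi:10.2478/caim-2023-0002. We refer to the
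version arXiv:2305.07149.

\bibitem{CMP} N.~Chaudhuri, P.~B.~Mucha, M.~Pokorn\'y, Construction of weak solutions
to the equations of a compressible viscous model, arXiv:2409.16933.

\bibitem{CCS} M.~Colombo, G.~Crippa, S.~Spirito, Renormalized solutions to the
continuity equation with an integrable damping term, {\it Calc. Var. Partial
Differential Equations} 54 (2015); arXiv:1411.0451.

\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions, Ordinary differential equations, transport
theory and Sobolev spaces, {\it Invent. Math.} 98 (1989), 511--547.

\bibitem{FZZ} D.~Fang, R.~Zi, T.~Zhang, Decay estimates for isentropic compressible
Navier--Stokes equations in bounded domain, {\it J. Math. Anal. Appl.} 386 (2012),
939--947.

\bibitem{F02} E.~Feireisl, Compressible Navier--Stokes equations with a non-monotone
pressure law, {\it J. Differential Equations} 184 (2002), 97--108.

\bibitem{F04} E.~Feireisl, {\it Dynamics of Viscous Compressible Fluids}, Oxford
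University Press, 2004.

\bibitem{F23} E.~Feireisl, On strict positivity of the temperature in the
Navier--Stokes--Fourier system, arXiv:2310.19379.

\bibitem{FN} E.~Feireisl, A.~Novotn\'y, {\it Singular Limits in Thermodynamics of
Viscous Fluids}, Birkh\"auser, 2009.

\bibitem{FNP} E.~Feireisl, A.~Novotn\'y, H.~Petzeltov\'a, On the existence of globally
defined weak solutions to the Navier--Stokes equations, {\it J. Math. Fluid Mech.} 3
(2001), 358--392.

\bibitem{KS} N.~V.~Krylov, M.~V.~Safonov, A certain property of solutions of parabolic
equations with measurable coefficients, {\it Math. USSR-Izv.} 16 (1981), 151--164.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, {\it Linear and
Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{Lb} G.~M.~Lieberman, {\it Second Order Parabolic Differential Equations},
World Scientific, 1996.

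\bibitem{Li} P.-L.~Lions, {\it Mathematical Topics in Fluid Mechanics, Vol.~2:
Compressible Models}, Oxford University Press, 1998.

\bibitem{Mu} F.~Murat, Compacit\'e par compensation, {\it Ann. Scuola Norm. Sup. Pisa
Cl. Sci.} (4) 5 (1978), 489--507.

\bibitem{VWY} A.~Vasseur, H.~Wen, C.~Yu, Global weak solution to the viscous two-fluid
model with finite energy, {\it J. Math. Pures Appl.} 125 (2019), 247--282.

\end{thebibliography}

\end{document}
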